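\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
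\numberwithin{equation}{section}

\title{Typical differentiability of vector-valued Lipschitz mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all $d$ and $l$, the subsets of $(0,1)^d$ in which a typical $1$-Lipschitz mapping into $\R^l$ is nowhere differentiable. They are the subsets of $F_\sigma$ sets with a tangent field of dimension $\min(d,l)-1$; for $l\ge d$ they are the subsets of $F_\sigma$ Lebesgue null sets. No regularity of the set is assumed. Every analytic set outside this class contains a point of differentiability of a typical mapping. The resulting dichotomy of analytic sets persists for every norm on $\R^d$ and every separable Banach target, and for real-valued functions we find the geometric criterion corresponding to each norm.
\end{abstract}

\section{Introduction}

Whether Rademacher's theorem has a converse for Lipschitz mappings $\R^d\to\R^l$ depends on the dimension of the target. For $l<d$ there are Lebesgue null sets containing a point of differentiability of every such mapping~\cite{Preiss,PS}. For $l\ge d$ the opposite is expected; see the work of Alberti, Cs\"ornyei and Preiss~\cite{ACP1,ACP2} for $d=2$. In higher dimensions the statement for sets has been announced by Cs\"ornyei and Jones, and its counterpart for measures is proved in~\cite{AM,DR}.

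The corresponding question for a \emph{typical} mapping, in the sense of Baire category, has so far been answered for $l=1$. Preiss and Ti\v ser~\cite{PT} treated $d=1$. Dymond and Maleva~\cite{DM} proved for all $d$ that an analytic set contains no point of differentiability of a typical $1$-Lipschitz function if it lies in an $F_\sigma$ purely unrectifiable set, and that otherwise it contains such a point. For $l\ge d$, Merlo~\cite{Merlo} showed that the same condition governs the existence of a single \emph{directional} derivative. Later, Dymond and Maleva~\cite{DM2} extended the non-differentiability on $F_\sigma$ purely unrectifiable sets, in a very strong form, to all norms and all Banach targets. These results do not identify the sets in which a typical vector-valued mapping has a full derivative.

In this paper we identify them for every pair $(d,l)$. The criterion changes with each value $l=1,\dots,d$ and is constant from then on. We also find the largest dimension of a subspace along which a typical mapping is differentiable somewhere in a given analytic set. Our description of the sets of typical non-differentiability holds for arbitrary sets, so that it strengthens~\cite{PT,DM} even when $l=1$. Finally, we prove the dichotomy of~\cite{DM} for all norms. For finite-dimensional targets we give an exact criterion in terms of perturbations of linear mappings, and for real-valued functions we convert it into a condition on curves. We do not have such a conversion for a general pair of norms when $l\ge2$.

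We now fix the terminology. Let $Q=[0,1]^d$ and $\Omega=(0,1)^d$. For a separable Banach space $Y\neq\{0\}$, the set $\Lip_1(Q,Y)$ of $1$-Lipschitz mappings $Q\to Y$ is a Polish space under the supremum metric. A property is \emph{typical} if it holds on a residual subset of this space. Write $\Diff(f)$ for the set of points of $\Omega$ at which $f$ is differentiable. Following~\cite{DM}, we call $A\subseteq\Omega$ a \emph{typical differentiability set} if $A\cap\Diff(f)\ne\emptyset$ for typical $f$, and a \emph{typical non-differentiability set} if $A\cap\Diff(f)=\emptyset$ for typical $f$. A \emph{curve} is any Lipschitz mapping $\gamma\colon[0,1]\to\R^d$, and $G(d,m)$ is the space of $m$-dimensional subspaces of $\R^d$. Our criterion uses the tangent fields of~\cite{ACP1,ACP2}.

\begin{defn}
An \emph{$m$-dimensional tangent field} of a Borel set $E\subseteq\R^d$ is a Borel mapping $V\colon E\to G(d,m)$ such that every curve $\gamma$ satisfies
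\[
\gamma'(t)\in V(\gamma(t))\qquad\text{for almost every }t\in\gamma^{-1}(E).
\]
The \emph{rank} $\rk A$ of an arbitrary set $A\subseteq\Omega$ is the least $m\in\{0,\dots,d\}$ such that $A$ is contained in an $F_\sigma$ set with an $m$-dimensional tangent field.
\end{defn}

Thus $\rk A=0$ means that $A$ lies in an $F_\sigma$ purely unrectifiable set. We shall see that $\rk A<d$ means that $A$ lies in an $F_\sigma$ Lebesgue null set. Tangent fields also govern the size of \emph{images} under typical Lipschitz mappings, as shown by Bate~\cite{Bate} and Tak\'a\v c~\cite{Takac}. Those results concern a fixed measure, whereas here no point of the set may be discarded.

\section{Main Results}

\subsection{Statement of main results}

Unless stated otherwise, $\R^d$ and $Y=\R^l$ carry their Euclidean norms, $d,l\ge1$ are arbitrary and
\[
k:=\min(d,l).
\]

\begin{theorem}\label{thm:ds}
An analytic set $A\subseteq\Omega$ is a typical differentiability set for $\Lip_1(Q,\R^l)$ if and only if $\rk A\ge k$.
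\end{theorem}

\begin{theorem}\label{thm:nds}
An arbitrary set $A\subseteq\Omega$ is a typical non-differentiability set for $\Lip_1(Q,\R^l)$ if and only if $\rk A<k$. For $l\ge d$ this holds if and only if $A$ is contained in an $F_\sigma$ Lebesgue null set.
\end{theorem}

For $l=1$ and analytic $A$ these are Theorems~2.1 and~2.2 of~\cite{DM}. Both statements have more precise forms. We say that $f$ is \emph{differentiable along} a subspace $V$ at $x$ if its restriction to $x+V$ is differentiable at $x$. As in~\cite{DM}, the \emph{derived set} $\mathcal Df(x,v)$ is the set of cluster points, as $t\searrow0$, of
\[
\Delta_tf(x,v):=\frac{f(x+tv)-f(x)}t .
\]

\begin{theorem}\label{thm:diff}
Let $A\subseteq\Omega$ be analytic and $1\le j\le\min(l,\rk A)$. For a typical $f=(f_1,\dots,f_l)\in\Lip_1(Q,\R^l)$ there is $x\in A$ at which $f_1,\dots,f_j$ are differentiable with orthonormal gradients. At any such point $f$ is differentiable along the span of these gradients, and if $j=k$ it is differentiable.
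\end{theorem}

\begin{theorem}\label{thm:nondiff}
There is $c=c(d)>0$ such that the following holds whenever $A\subseteq\Omega$ and $\rk A\le m<k$. For a typical $f\in\Lip_1(Q,\R^l)$ and every $x\in A$ there is $V\in G(d,m)$ with
\begin{equation}\label{eq:derived}
\diam\mathcal Df(x,v)\ge c\,\dist(v,V)\qquad\text{for all unit vectors }v.
\end{equation}
\end{theorem}

For $m=0$ the sharp form of Theorem~\ref{thm:nondiff} is in~\cite{DM,DM2}. The last two theorems have the following immediate consequence, which in particular removes the restriction $l\ge d$ from the result of~\cite{Merlo}.

\begin{cor}
Let $A\subseteq\Omega$ be non-empty and analytic. For a typical $f\in\Lip_1(Q,\R^l)$, the largest dimension of a subspace along which $f$ is differentiable at some point of $A$ equals $\rk A$ if $\rk A<k$, and equals $d$ otherwise.
\end{cor}

Now let $X$ be $\R^d$ with an arbitrary norm and let $Y$ be a separable Banach space. Denote by $K$ and $K^\circ$ the closed and open unit balls of the space $\mathcal L(X,Y)$ of linear operators, and by $C^1(Q,Y)$ the set of restrictions to $Q$ of $C^1$ mappings on $\R^d$. For $w\colon Q\to Y$ put
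\[
[w]_x:=\sup_{y\in Q\setminus\{x\}}\frac{\norm{w(y)-w(x)}}{\norm{y-x}} .
\]

\begin{defn}\label{def:flex}
Let $L\in K^\circ$ and $\eps>0$. A set $F\subseteq\Omega$ is \emph{$(L,\eps)$-flexible} if each of its points has an open neighbourhood $W\subseteq\Omega$ for which there is a sequence $w_i\in C^1(Q,Y)$ with
\[
\norm{w_i}_\infty\to0,\qquad \norm{L+Dw_i}\le1\text{ on }W,\qquad [w_i]_x\ge\eps\text{ for all }x\in F\cap W .
\]
It is \emph{flexible} if one $\eps>0$ serves for all $L\in K^\circ$.
\end{defn}

For $v\in X$ let $J(v)=\{\xi\in X^*\colon\norm\xi\le1,\ \xi(v)=\norm v\}$ and $\omega(v)=\diam J(v)$. The function $\omega$ is upper semicontinuous, $\omega(0)=2$, and $\omega(v)=0$ exactly when the norm is differentiable at $v$.

\begin{theorem}\label{thm:norms}
Let $X$ be $\R^d$ with any norm and let $Y\ne\{0\}$ be a separable Banach space. In the space $\Lip_1(Q,Y)$ defined by these norms the following hold.
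\begin{enumerate}[(i)]
\item Every analytic set $A\subseteq\Omega$ is either a typical differentiability set or a typical non-differentiability set.
\item If $\dim Y<\infty$, an arbitrary set $A\subseteq\Omega$ is a typical non-differentiability set if and only if it is covered by countably many compact flexible sets.
\item If $Y=\R$, a compact set $F\subseteq\Omega$ is flexible if and only if there is $\eps>0$ such that every curve $\gamma$ satisfies $\omega(\gamma'(t))\ge\eps$ for almost every $t\in\gamma^{-1}(F)$.
\end{enumerate}
\end{theorem}

In particular, for real-valued functions the criterion of~\cite{DM} is valid precisely for the norms which are differentiable away from the origin. For any other norm, a segment in a direction $v$ with $\omega(v)>0$ is a typical non-differentiability set.

\subsection{Strategy of the proof}

We work with a dual description of the rank. For a finite Borel measure $\mu$ on $\R^d$, let $\cN(\mu)$ be the linear space of Borel vector fields $\tau\in L^1(\mu;\R^d)$ for which the distributional divergence of $\tau\mu$ is a finite measure. In other words, $\tau\mu$ is a normal $1$-current. For a compact set $F$, let $\nu(F)$ be the largest $j\ge0$ for which there are $\mu$ and $\tau_1,\dots,\tau_j\in\cN(\mu)$ that are pointwise linearly independent on a subset of $F$ of positive $\mu$-measure. This notion is modelled on the decomposability bundle of Alberti and Marchese~\cite{AM}. We use two known facts about it.

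\begin{description}
\item[(S)] Smirnov's decomposition~\cite{Smirnov}: for $\tau\in\cN(\mu)$ there is a measure $\pi$ on curves with $\tau\mu=\int\gamma_\#(\gamma'\,dt)\,d\pi(\gamma)$ and $|\tau|\mu=\int\gamma_\#(|\gamma'|\,dt)\,d\pi(\gamma)$. Testing the first identity against $\tau/|\tau|$ and comparing with the second gives the form we need. If $B\subseteq\{\tau\ne0\}$ is Borel and $\mu(B)>0$, then there is a curve $\gamma$ such that, for a set of $t$ of positive measure, $\gamma(t)\in B$ and $\gamma'(t)$ is a positive multiple of $\tau(\gamma(t))$.
\item[(DR)] The theorem of De Philippis and Rindler~\cite[Corollary~1.12]{DR}: if $\tau_1,\dots,\tau_d\in\cN(\mu)$, then the restriction of $\mu$ to the set where they are linearly independent is absolutely continuous with respect to Lebesgue measure.
\end{description}

The Euclidean results rest on two propositions. For $1\le j\le k$, let $\cT_j(A)$ be the set of $f\in\Lip_1(Q,\R^l)$ such that $f_1,\dots,f_j$ are differentiable with orthonormal gradients at some point of $A$.

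\begin{prp}\label{prp:diff}
Let $A\subseteq\Omega$ and $1\le j\le k$. Suppose that $\cT_j(A)$ is meagre, or that $A$ is analytic and $\cT_j(A)$ is not residual. Then $A$ is covered by countably many compact sets $F\subseteq\Omega$ with $\nu(F)<j$.
\end{prp}

\begin{prp}\label{prp:nondiff}
If $F\subseteq\Omega$ is compact and $\nu(F)\le m<k$, then the conclusion of Theorem~\ref{thm:nondiff} holds for $A=F$.
\end{prp}

The proofs in~\cite{DM,Merlo} begin with the set $A$, apply Solecki's covering theorem for analytic sets and then play the Banach--Mazur game. We begin instead with a residual family of mappings. In Section~\ref{sec:cover} we cover the points at which no member of the family is differentiable by countably many compact flexible sets; this is why $A$ may be arbitrary. In Section~\ref{sec:rigid} we show that independent normal currents prevent flexibility, which gives Proposition~\ref{prp:diff}. Proposition~\ref{prp:nondiff} is proved in Section~\ref{sec:nondiff}. There a separation argument lowers the $(m+1)$-st singular value of the derivative at \emph{every} point of $F$, and the room so gained is used to add oscillations.

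We first deduce Theorems~\ref{thm:ds}--\ref{thm:nondiff} from the two propositions.

\begin{lemma}\label{lem:rank}
Let $0\le m\le d$. A compact set $F\subseteq\Omega$ has an $m$-dimensional tangent field if and only if $\nu(F)\le m$. It is Lebesgue null if and only if $\nu(F)<d$. Consequently, $\rk A\le m$ if and only if $A$ is covered by countably many compact sets $F\subseteq\Omega$ with $\nu(F)\le m$.
\end{lemma}

\begin{proof}
If $V$ is an $m$-dimensional tangent field of $F$ and $\tau\in\cN(\mu)$, then (S), applied to $\{x\in F\colon\tau(x)\notin V(x)\}$, shows that this set is $\mu$-null. Hence $\nu(F)\le m$.

Conversely, let $\nu(F)\le m$; we may assume $m<d$. Take $f$ given by Proposition~\ref{prp:nondiff} with $l=d$. Both sides of~\eqref{eq:derived} are Borel in $(x,V)$ and continuous in $v$. Therefore the pairs $(x,V)\in F\times G(d,m)$ satisfying~\eqref{eq:derived} form a Borel set with non-empty compact sections. By~\cite[Theorem~18.18]{Kechris} it contains the graph of a Borel mapping $V\colon F\to G(d,m)$. If $\gamma(t)\in F$ and both $\gamma$ and $f\circ\gamma$ are differentiable at $t$, then $f$ has a directional derivative at $\gamma(t)$ in the direction $\gamma'(t)$, and so $\gamma'(t)\in V(\gamma(t))$. Thus $V$ is a tangent field.

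Null sets have $\nu(F)<d$ by (DR). Sets of positive measure have $\nu(F)=d$, as witnessed by Lebesgue measure on $Q$ and constant vector fields. The last assertion follows because tangent fields pass to Borel subsets and can be combined over countable disjoint unions.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ds}--\ref{thm:nondiff}]
Theorem~\ref{thm:nondiff} follows from Lemma~\ref{lem:rank} and Proposition~\ref{prp:nondiff} by intersecting countably many residual sets. The first assertion of Theorem~\ref{thm:diff} follows from Lemma~\ref{lem:rank} and Proposition~\ref{prp:diff}. For the second, let $V$ be the span of the gradients. For $v\in V$ we have $\sum_{a\le j}|f_a(x+v)-f_a(x)|^2=|v|^2+o(|v|^2)$. Since $f$ is $1$-Lipschitz, this forces $f_a(x+v)-f_a(x)=o(|v|)$ for $a>j$, so $f$ is differentiable along $V$. If $j=k$, then either $V=\R^d$ or $j=l$, and $f$ is differentiable at $x$.

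If $\rk A<k$, then $A$ is a typical non-differentiability set by Theorem~\ref{thm:nondiff}. Together with Theorem~\ref{thm:diff} this gives Theorem~\ref{thm:ds}. If $A$ is any typical non-differentiability set, then $\cT_k(A)$ is meagre by the previous paragraph, so $\rk A<k$ by Proposition~\ref{prp:diff} and Lemma~\ref{lem:rank}. The same lemma gives the last sentence of Theorem~\ref{thm:nds}.
\end{proof}

\subsection{Examples and optimality}

\begin{remark}
A $j$-dimensional cube in $\Omega$ has rank $j$. By Baire's theorem so does each of its dense $G_\delta$ subsets. Hence the classes of typical differentiability sets for $l=1,\dots,d$ are strictly decreasing, and each contains sets of Hausdorff dimension zero.
\end{remark}

\begin{remark}
The cases $k=1$ and $k=d$ might suggest a criterion in terms of $F_\sigma$ purely $k$-unrectifiable sets. This is false for $2\le k\le d-2$. Schioppa~\cite{Schioppa} constructs a non-zero normal $k$-current in $\R^{k+2}$ whose support is purely $2$-unrectifiable. Its contractions with constant $(k-1)$-forms are normal $1$-currents whose directions span at least $k$ dimensions almost everywhere. A compact piece of the support, scaled into $\Omega$, therefore has rank at least $k$.
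\end{remark}

\begin{remark}
Under the continuum hypothesis, analyticity cannot be omitted from Theorem~\ref{thm:ds}. List the dense $G_\delta$ subsets of $\Lip_1(Q,\R^l)$ as $\cG_\alpha$ and the meagre $F_\sigma$ subsets of $\Omega$ as $N_\alpha$, $\alpha<\omega_1$. For typical $f$ the set $\Diff(f)$ is meagre, by~\cite[Theorem~1.1]{DM2}, and misses any prescribed countable set. So we may choose recursively $f_\alpha\in\cG_\alpha$ with $\Diff(f_\alpha)$ meagre and disjoint from $\{x_\beta\colon\beta<\alpha\}$, and then $x_\alpha\in\Omega$ outside $N_\alpha\cup\bigcup_{\beta\le\alpha}\Diff(f_\beta)$. The set $A=\{x_\alpha\colon\alpha<\omega_1\}$ is non-meagre, so has rank $d$. Yet the $f_\alpha$ form a non-meagre family of mappings which are nowhere differentiable in $A$.
\end{remark}

\section{Covering the points missed by a residual family}\label{sec:cover}

In this section $X$ and $Y$ are as in Theorem~\ref{thm:norms}.

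\paragraph{Notation.}
Let $\cS=\{g\in C^1(Q,Y)\colon\Lip(g)<1\}$. This set is dense in $\Lip_1(Q,Y)$: precompose with a slight contraction towards the centre of $Q$, and mollify. Open balls of $\Lip_1(Q,Y)$ are written $B(g,\rho)$. We fix a linear operator $P\colon Y\to Y$ with $\norm P\le1$, and call a set \emph{$(L,\eps,P)$-flexible} if it satisfies Definition~\ref{def:flex} with $[Pw_i]_x$ in place of $[w_i]_x$. This property passes to subsets.

We shall use that, for $w\in C^1(Q,Y)$, the function $x\mapsto[w]_x$ is upper semicontinuous on $\Omega$. Indeed, suppose that $x_n\to x\in\Omega$ and $y_n\to y$, with $y_n\ne x_n$. If $y\ne x$, the quotients for $(x_n,y_n)$ converge to the quotient for $(x,y)$. If $y=x$, their upper limit is at most $\norm{Dw(x)}\le[w]_x$.

The first lemma prescribes the derivative near one point. Local modifications of this kind are also used in~\cite[Section~3]{DM2}; we need to control their Lipschitz size.

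\begin{lemma}\label{lem:graft}
Let $g\in\cS$, $z\in\Omega$, $L\in K^\circ$ and $\delta>0$. There is $\tilde g\in\cS$ with $D\tilde g=L$ near $z$, $\norm{\tilde g-g}_\infty<\delta$ and
\[
\Lip(P(\tilde g-g))\le\norm{P(L-Dg(z))}+\delta .
\]
\end{lemma}

\begin{proof}
Put $a(x)=g(z)+L(x-z)-g(x)$, so that $\norm{a(x)}\le2\norm{x-z}$ on $Q$. For $\eta>0$ choose a smooth $\beta\colon\R\to[0,1]$ with $|\beta'|\le\eta$ which equals $1$ near $-\infty$ and $0$ on $[\log\eta,\infty)$. Let $\chi(x)=\beta(\log|x-z|)$, with $\chi(z)=1$, and $\tilde g=g+\chi a$. Then
\[
D\tilde g=(1-\chi)Dg+\chi L+a\otimes D\chi .
\]
Both $\chi a$ and $a\otimes D\chi$ are uniformly $O(\eta)$, and $\chi$ vanishes where $|x-z|\ge\eta$. As $Dg$ is continuous, all the assertions hold for small $\eta$.
\end{proof}

The next proof is modelled on the classical way of extracting countably many small sets from a strategy in a game; see~\cite[Section~21]{Kechris}.

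\begin{prp}\label{prp:cover}
Let $\cG$ be residual in a non-empty open set $\cU\subseteq\Lip_1(Q,Y)$. There are countably many compact sets $F_i\subseteq\Omega$, open balls $O_i\subseteq\mathcal L(X,Y)$ and numbers $\eps_i>0$ such that:
\begin{enumerate}[(a)]
\item $F_i$ is $(L,\eps_i,P)$-flexible for every $L\in O_i\cap K^\circ$;
\item if $(x,L)\in(\Omega\times K)\setminus\bigcup_i(F_i\times O_i)$, then for some $f\in\cG$ the mapping $Pf$ is differentiable at $x$ with derivative $PL$.
\end{enumerate}
\end{prp}

\begin{proof}
Choose dense open subsets $\cG_n$ of $\cU$ with $\bigcap_{n\ge1}\cG_n\subseteq\cG$, and a countable set $\cS_0\subseteq\cS$ which is dense in $\cS$ for the $C^1$ norm. For $g\in\cS_0$, rational $\rho>0$ with $B(g,\rho)\subseteq\cU$, and $n\ge1$, let
\[
R(g,\rho,n)=\{x\in\Omega\colon[P(h-g)]_x\ge2^{-n}\text{ for all }h\in\cS\cap\cG_n\cap B(g,\rho)\}.
\]
By upper semicontinuity this set is relatively closed in $\Omega$. The open set
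\[
\{(x,L)\in\Omega\times\mathcal L(X,Y)\colon\norm{L-Dg(x)}<2^{-n-1}\}
\]
is a countable union of products $H\times O$, with $H\subseteq\Omega$ compact and $O$ an open ball. Let $(F_i,O_i,\eps_i)$ enumerate all the triples $(H\cap R(g,\rho,n),\,O,\,2^{-n-1})$ arising in this way.

To prove (a), take such a triple, a point $z\in H\cap R(g,\rho,n)$ and $L\in O\cap K^\circ$. Lemma~\ref{lem:graft} gives $\tilde g\in\cS\cap B(g,\rho)$ with $D\tilde g=L$ on a neighbourhood $W$ of $z$ and $\Lip(P(\tilde g-g))\le2^{-n-1}$. Choose $h_q\in\cS\cap\cG_n\cap B(g,\rho)$ converging uniformly to $\tilde g$, and put $w_q=h_q-\tilde g$. Then $L+Dw_q=Dh_q\in K$ on $W$, and for every $x\in R(g,\rho,n)$,
\[
[Pw_q]_x\ge[P(h_q-g)]_x-\Lip(P(\tilde g-g))\ge2^{-n-1}.
\]

To prove (b), fix $(x,L)$ as stated. We construct open sets $\cU_n$ and mappings $h_n\in\cS\cap\cU_n$, starting with $\cU_0=\cU$ and any $h_0\in\cS\cap\cU$. Given $h_{n-1}$, apply Lemma~\ref{lem:graft} to it at $x$, with an element of $K^\circ$ close to $L$, and approximate the result in the $C^1$ norm. This gives $g_n\in\cS_0\cap\cU_{n-1}$ with
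\[
\norm{Dg_n(x)-L}<2^{-n-1},\qquad
\Lip(P(g_n-h_{n-1}))\le\norm{P(Dh_{n-1}(x)-L)}+2^{-n}.
\]
Take a rational $\rho_n>0$ with $B(g_n,\rho_n)\subseteq\cU_{n-1}$. By the assumption on $(x,L)$ we have $x\notin R(g_n,\rho_n,n)$. So there is $h_n\in\cS\cap\cG_n\cap\cU_{n-1}$ with $[P(h_n-g_n)]_x<2^{-n}$. Let $\cU_n$ be a ball about $h_n$ of radius less than $2^{-n}$ whose closure lies in $\cG_n\cap\cU_{n-1}$.

The $h_n$ converge uniformly to some $f\in\bigcap_n\cG_n$. By construction $\norm{P(Dh_n(x)-L)}\le2^{1-n}$ for $n\ge1$, and hence $[P(h_n-h_{n-1})]_x\le6\cdot2^{-n}$ for $n\ge2$. Summing gives $[P(f-h_n)]_x\le6\cdot2^{-n}$. Therefore
\[
\limsup_{y\to x}\frac{\norm{P(f(y)-f(x)-L(y-x))}}{\norm{y-x}}\le8\cdot2^{-n}
\]
for every $n\ge1$, which proves (b).
\end{proof}

For $A\subseteq\Omega$ and a non-empty closed set $\Lambda\subseteq K$, let $\cT(A,\Lambda)$ be the set of $f\in\Lip_1(Q,Y)$ such that $D(Pf)(x)=PL$ for some $x\in A$ and $L\in\Lambda$. The condition $D(Pf)(x)=PL$ defines a Borel set of triples $(f,x,L)$. So if $A$ is analytic, then $\cT(A,\Lambda)$ is analytic and has the Baire property~\cite[Theorem~21.6]{Kechris}. In that case, unless $\cT(A,\Lambda)$ is residual, its complement is residual in a non-empty open set.

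\begin{cor}\label{cor:cover}
Let $\Lambda\subseteq K$ be non-empty and compact. Suppose that $\cT(A,\Lambda)$ is meagre, or that $A$ is analytic and $\cT(A,\Lambda)$ is not residual. Then $A$ is covered by countably many compact sets $F\subseteq\Omega$ with the following property: for some $\eps=\eps(F)>0$, the set $F$ is $(L,\eps,P)$-flexible for all $L\in K^\circ$ in a neighbourhood of $\Lambda$.
\end{cor}

\begin{proof}
In both cases Proposition~\ref{prp:cover} applies to the complement of $\cT(A,\Lambda)$ and gives $A\times\Lambda\subseteq\bigcup_i(F_i\times O_i)$. By compactness, for each $x\in A$ there is a finite set $I$ of indices with $x\in\bigcap_{i\in I}F_i$ and $\Lambda\subseteq\bigcup_{i\in I}O_i$. There are countably many such $I$, and each $\bigcap_{i\in I}F_i$ has the required property with $\eps=\min_{i\in I}\eps_i$.
\end{proof}

\section{Typical differentiability along normal currents}\label{sec:rigid}

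In this section we prove Proposition~\ref{prp:diff}. As in~\cite{PT,DM,Merlo}, the underlying fact is that an almost maximal slope survives a small uniform perturbation at most points. We establish it for normal currents by a version of F.~Riesz's rising sun construction. The passage from one direction to all directions is a quantitative form of an argument of Fitzpatrick~\cite{Fitz}. In the following lemma the norm of $X$ is arbitrary, and $B$ denotes a closed Euclidean ball.

\begin{lemma}\label{lem:rigid}
Let $\tau\in\cN(\mu)$ and let $z\in\Omega\cap\operatorname{spt}\mu$ be a $\mu$-Lebesgue point of $\tau$ at which $e:=\tau(z)$ has norm one. Let $\xi\in J(e)$, $\eps>\omega(e)$ and $\theta>0$. Then the following holds for all sufficiently small $\eta>0$. If $W\subseteq\Omega$ is a neighbourhood of $z$ and $u_i\in C^1(Q,\R)$ satisfy
\[
\norm{u_i}_\infty\to0,\qquad\norm{(1-\eta)\xi+Du_i}\le1\text{ on }W,
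\]
then for every sufficiently small ball $B$ centred at $z$,
\[
\limsup_{i\to\infty}\mu(\{x\in B\colon[u_i]_x\ge\eps\})\le\theta\mu(B).
\]
\end{lemma}

\begin{proof}
Let $\alpha=(\eps-\omega(e))/4$. As $s\to\infty$, the quantity $\norm{y+se}-s$ decreases to $\max_{\xi'\in J(e)}\xi'(y)$. By Dini's theorem we may fix $s>0$ such that
\begin{equation}\label{eq:dini}
\norm{y+se}-s\le\xi(y)+\omega(e)+\alpha\qquad\text{whenever }\norm y=1 .
\end{equation}
Put $\lambda=\min(1/2,\alpha/s)$, let $0<\eta\le\min(\alpha,\lambda,\theta\lambda/6)$ and write $\ell=(1-\eta)\xi$.

We may assume that $W$ is an open ball. Extend $(\ell+u_i)|_W$ to a $1$-Lipschitz function on $X$ and truncate it between $\ell-\norm{u_i}_\infty$ and $\ell+\norm{u_i}_\infty$. The result is a $1$-Lipschitz function $\varphi_i$ which equals $\ell+u_i$ on $W$ and satisfies $|\varphi_i-\ell|\le\norm{u_i}_\infty$ on $X$. Let $B\subseteq W$ be a ball centred at $z$ so small that
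\begin{equation}\label{eq:lebesgue}
\int_B\norm{\tau-e}\,d\mu\le\eta\mu(B).
\end{equation}
Let $U_i^+$, respectively $U_i^-$, be the open set of $x\in X$ such that
\[
\frac{\varphi_i(x+te)-\varphi_i(x)}t<1-\lambda
\]
for some $t>0$, respectively for some $t<0$.

\emph{Points outside $U_i^+\cup U_i^-$.} For such a point $x$, a unit vector $y$ and $t>0$, comparison of $x+ty$ with $x-tse$ and with $x+tse$ gives
\[
(1-\lambda)s-\norm{se-y}\le\frac{\varphi_i(x+ty)-\varphi_i(x)}t\le\norm{se+y}-(1-\lambda)s .
\]
By~\eqref{eq:dini} for $\pm y$, the middle term differs from $\xi(y)$ by at most $\omega(e)+2\alpha$. If $x\in B$ and $x+ty\in W$, it follows that
\[
|u_i(x+ty)-u_i(x)|\le(\omega(e)+2\alpha+\eta)t\le(\eps-\alpha)t .
\]
The difference quotients of $u_i$ between $B$ and $Q\setminus W$ tend to zero uniformly. Hence, for large $i$,
\begin{equation}\label{eq:bad}
\{x\in B\colon[u_i]_x\ge\eps\}\subseteq U_i^+\cup U_i^- .
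\end{equation}

\emph{The measure of $U_i^+$.} Define the $1$-Lipschitz function
\[
\psi_i(x)=\inf_{t\ge0}\bigl(\varphi_i(x+te)-(1-\lambda)t\bigr).
\]
Since $\ell(e)=1-\eta\ge1-\lambda$, we have $|\psi_i-\ell|\le\norm{u_i}_\infty$. Moreover $U_i^+=\{\psi_i<\varphi_i\}$. For fixed $x$, put $G(t)=\varphi_i(x+te)-(1-\lambda)t$. Then $\psi_i(x+te)-(1-\lambda)t=\inf_{t'\ge t}G(t')$, and this infimum is locally constant in $t$ wherever it is smaller than $G(t)$. Thus $\partial_e\psi_i=1-\lambda$ on $U_i^+$.

Choose compact sets $C_i\subseteq U_i^+$ with $\mu(U_i^+\setminus C_i)\to0$. Mollifying $\psi_i$ at a sufficiently small scale, we obtain smooth $1$-Lipschitz functions $\tilde\psi_i$ with $\tilde\psi_i-\ell\to0$ uniformly and $D\tilde\psi_i(e)=1-\lambda$ on $C_i$. Because the divergence of $\tau\mu$ is a finite measure, integration by parts gives
\[
\int\zeta\,D(\tilde\psi_i-\ell)(\tau)\,d\mu\to0\qquad\text{for every }\zeta\in C^1_c(\R^d).
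\]
The derivatives are uniformly bounded, so by approximation in $L^1(|\tau|\mu)$ the same holds for the indicator function of $B$ in place of $\zeta$. Using $D\tilde\psi_i(e)\le1$ and then~\eqref{eq:lebesgue} twice, we get
\begin{align*}
\lambda\limsup_i\mu(B\cap C_i)
&\le\limsup_i\int_B\bigl(1-D\tilde\psi_i(e)\bigr)\,d\mu\\
&\le\int_B\bigl(1-\ell(\tau)\bigr)\,d\mu+\eta\mu(B)\le3\eta\mu(B).
\end{align*}
So $\limsup_i\mu(B\cap U_i^+)\le\theta\mu(B)/2$. Changing the signs of $\varphi_i$, $\xi$, $e$ and $\tau$ gives the same bound for $U_i^-$. The lemma now follows from~\eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:diff}]
Let $P$ be the orthogonal projection of $\R^l$ onto its first $j$ coordinates. Let $\Lambda$ be the compact set of $l\times d$ matrices whose first $j$ rows are orthonormal and whose other rows vanish. Then $\cT(A,\Lambda)=\cT_j(A)$. It suffices to show that $\nu(F)<j$ for each pair $F,\eps$ given by Corollary~\ref{cor:cover}.

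Suppose that $\tau_1,\dots,\tau_j\in\cN(\mu)$ are independent on a subset of $F$ of positive measure. By the Besicovitch differentiation theorem, this subset contains a point $z\in\operatorname{spt}\mu$ which is a $\mu$-density point of $F$ and a $\mu$-Lebesgue point of every $\tau_a$. After replacing the fields by linear combinations with constant coefficients, we may assume that the vectors $e_a=\tau_a(z)$ are orthonormal. Let $L_0\in\Lambda$ have first rows $e_1,\dots,e_j$.

Choose $\eta>0$ so small that $F$ is $((1-\eta)L_0,\eps,P)$-flexible and that Lemma~\ref{lem:rigid} applies to each $\tau_a$ with $\xi=\langle e_a,\cdot\rangle$, threshold $\eps/j$ and $\theta=1/(2j)$. Here $\omega(e_a)=0$, as the norm is Euclidean. Let $W$ and $w_i=(w_{i,1},\dots,w_{i,l})$ witness the flexibility at $z$. For $a\le j$ we have $|(1-\eta)e_a+\nabla w_{i,a}|\le1$ on $W$, and for every $i$,
\[
F\cap W\subseteq\bigcup_{a=1}^j\{x\colon[w_{i,a}]_x\ge\eps/j\}.
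\]
Lemma~\ref{lem:rigid} yields $\mu(F\cap B)\le\mu(B)/2$ for all small balls $B$ centred at $z$. This contradicts the choice of $z$.
\end{proof}

\section{Typical non-differentiability on sets of small rank}\label{sec:nondiff}

In this section we prove Proposition~\ref{prp:nondiff}. Its two ingredients hold for arbitrary norms and will be used again in Section~\ref{sec:norms}.

The first rests on the duality between gradients and vector measures with measure divergence. For a fixed measure this duality is developed in~\cite{BCJ,AAB}; here we apply it to all measures on a compact set at once. Related flattening perturbations are constructed by other methods in~\cite{Bate,Takac} and, for compact null sets, in~\cite{Gaspar}. We write $\langle M,\tau\rangle=\sum_{a,b}M_{ab}\tau_{ab}$ for $l\times d$ matrices, and $p_C(\tau)=\max_{M\in C}\langle M,\tau\rangle$.

\begin{lemma}\label{lem:HB}
Let $Y$ be $\R^l$ with any norm, let $F\subseteq\Omega$ be compact and let $C\subseteq K$ be non-empty, compact and convex. Suppose that $p_C(\tau)=p_K(\tau)$ holds $\mu$-almost everywhere on $F$, for every $\mu$ and every matrix field $\tau$ with rows in $\cN(\mu)$. Then, for each $\delta\in(0,1)$, the mappings $h\in\cS$ with $\dist(Dh(x),C)<\delta$ for all $x\in F$ are dense in $\Lip_1(Q,Y)$.
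\end{lemma}

\begin{proof}
Call a continuous matrix field $M\colon Q\to K^\circ$ \emph{admissible} if $\dist(M(x),C)<\delta$ for all $x\in F$. Fix $g\in\cS$ and $\rho>0$. The pairs $(a,M)$ with $\norm{a-g}_\infty<\rho$ and $M$ admissible form a non-empty, open, convex subset of $C(Q,Y)\times C(Q,\R^{l\times d})$. We must show that it meets the subspace $\{(h,Dh)\colon h\in C^1(Q,Y)\}$.

If it does not, the Hahn--Banach and Riesz theorems provide a functional
\[
(a,M)\mapsto\int_Qa\cdot d\sigma+\int_Q\langle M,\tau\rangle\,d\mu
\]
which vanishes on the subspace and is strictly negative on the convex set. Its vanishing implies that the rows of $\tau$ belong to $\cN(\mu)$. Comparing its values at $(g,M)$ and $(g,Dg)$, we obtain
\begin{equation}\label{eq:sep}
\int\langle M,\tau\rangle\,d\mu<\int\langle Dg,\tau\rangle\,d\mu\le\Lip(g)\int p_K(\tau)\,d\mu
\end{equation}
for all admissible $M$. The strict inequality shows that $\tau\mu\ne0$, so $\int p_K(\tau)\,d\mu>0$.

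Let $M_1\colon Q\to C$ and $M_2\colon Q\to K$ be continuous, let $\chi_n=\max(0,1-n\dist(\cdot,F))$ and let $1-\delta<\lambda<1$. Then $\lambda(\chi_nM_1+(1-\chi_n)M_2)$ is admissible. Letting $n\to\infty$ and $\lambda\to1$ in~\eqref{eq:sep} gives
\[
\int_F\langle M_1,\tau\rangle\,d\mu+\int_{Q\setminus F}\langle M_2,\tau\rangle\,d\mu\le\Lip(g)\int p_K(\tau)\,d\mu .
\]
This extends to Borel fields $M_1$ and $M_2$: approximate them in $L^1(|\tau|\mu)$ by continuous fields and compose with the Euclidean nearest point projections onto $C$ and $K$. The supremum of the left-hand side over Borel fields is $\int_Fp_C(\tau)\,d\mu+\int_{Q\setminus F}p_K(\tau)\,d\mu$. By hypothesis this equals $\int p_K(\tau)\,d\mu$, contradicting $\Lip(g)<1$.
\end{proof}

The second ingredient combines local perturbations so that they neither break the Lipschitz bound nor cancel each other. Write
\[
\osc_r(f,x,v)=\sup_{0<s,t\le r}\norm{\Delta_sf(x,v)-\Delta_tf(x,v)}.
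\]

\begin{lemma}\label{lem:patch}
Let $X,Y$ be as in Theorem~\ref{thm:norms}, let $F\subseteq\Omega$ be compact, $g\in\cS$, $0<r<\dist(F,\partial Q)$ and $\delta>0$. For each $z\in F$ let $W_z\subseteq\Omega$ be an open neighbourhood of $z$, and let $\cW_z\subseteq C^1(Q,Y)$ be a family with members of arbitrarily small supremum norm such that
\[
\norm{Dg(z)+Dw(x)}\le1\qquad\text{for all }w\in\cW_z,\ x\in W_z .
\]
Then every neighbourhood of $g$ contains a non-empty open set $\cV$ with the following property. For each $x\in F$ there are $z\in F$ and $w\in\cW_z$ such that $x\in W_z$ and
\[
\osc_r(f,x,v)\ge2^{-d-1}\sup_t\norm{\Delta_tw(x,v)}-10\delta
\]
for all $f\in\cV$ and all unit vectors $v$. The supremum is over $t>0$ with $x+tv\in Q$.
\end{lemma}

\begin{proof}
Let $\kappa=1-\Lip(g)$ and shrink each $W_z$ so that $\norm{Dg-Dg(z)}\le\kappa/2$ on it. Take a smooth partition of unity associated with a fine cubical grid, in which at most $2^d$ functions are non-zero at any point. Keep the functions whose supports meet $F$ and multiply them by $1/2$. If the grid is fine enough, we obtain $\chi_1,\dots,\chi_N\ge0$ and $z_1,\dots,z_N\in F$ with
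\[
\operatorname{spt}\chi_i\subseteq W_{z_i},\qquad\sum_i\chi_i\le\tfrac12,\qquad\max_i\chi_i\ge2^{-d-1}\text{ on }F .
\]
We shall choose $w_i\in\cW_{z_i}$ with $\norm{w_i}_\infty\Lip(\chi_i)<\min(\delta,\kappa/(4N))$, and set $g_0=g$ and $g_i=g_{i-1}+\chi_iw_i$. Then $g_i\in\cS$. Indeed, writing $b=\sum_{a\le i}\chi_a\le1/2$, we have
\[
Dg_i=(1-b)Dg+\sum_{a\le i}\chi_a(Dg+Dw_a)+\sum_{a\le i}w_a\otimes D\chi_a ,
\]
and this has norm less than $(1-b)(1-\kappa)+b(1+\kappa/2)+\kappa/4\le1$.

Let $\cV_0$ be the given neighbourhood of $g$, which we may take to be open. Suppose that $\cV_{i-1}$ is open and contains $g_{i-1}$. The following estimates are required for all $x\in F$ and all unit vectors $v$. First choose $t_i\in(0,r]$ with
\[
\norm{\Delta_tg_{i-1}(x,v)-Dg_{i-1}(x)v}\le\delta\qquad\text{for }0<t\le t_i .
\]
Next choose $w_i$ so small that, in addition to the bound above, $\norm{w_i}_\infty\le\delta t_i$ and $g_i\in\cV_{i-1}$. Then choose $s_i\in(0,t_i]$ with $\norm{\Delta_tw_i(x,v)-\Delta_{s_i}w_i(x,v)}\le\delta$ for $0<t\le s_i$. Put $\cV_i=\cV_{i-1}\cap B(g_i,\delta s_i)$, and finally $\cV=\cV_N$.

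Given $x\in F$, take $i$ with $\chi_i(x)\ge2^{-d-1}$. For $f\in\cV$ and $s_i\le t\le t_i$, the identity
\[
\Delta_t(\chi_iw_i)(x,v)=\chi_i(x)\Delta_tw_i(x,v)+w_i(x+tv)\Delta_t\chi_i(x,v)
\]
and our choices give
\[
\norm{\Delta_tf(x,v)-Dg_{i-1}(x)v-\chi_i(x)\Delta_tw_i(x,v)}\le4\delta .
\]
Also $\norm{\Delta_tw_i(x,v)}\le2\delta$ for $t\ge t_i$. Comparing $t\in[s_i,t_i]$ with $t_i$ and using $\chi_i\le1/2$, we conclude that
\[
\osc_r(f,x,v)\ge\chi_i(x)\sup_{s_i\le t\le t_i}\norm{\Delta_tw_i(x,v)}-9\delta\ge\chi_i(x)\sup_t\norm{\Delta_tw_i(x,v)}-10\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:nondiff}]
Let $C=\{M\in K\colon\langle M,M\rangle\le m\}$. A matrix field $\tau$ with rows in $\cN(\mu)$ has matrix rank at most $m$ at $\mu$-almost every point of $F$. At such a point, replacing the non-zero singular values of $\tau$ by $1$ gives an element of $C$ at which $p_K(\tau)$ is attained. By Lemma~\ref{lem:HB}, the mappings $g\in\cS$ with $\langle Dg,Dg\rangle\le m+\frac12$ on $F$ are dense. Fix such a $g$.

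For $z\in F$ take a singular value decomposition
\[
Dg(z)=\sum_{a=1}^k\sigma_a\,y_a\otimes e_a,\qquad1>\sigma_1\ge\dots\ge\sigma_k\ge0,
\]
where $e_1,\dots,e_d\in\R^d$ and $y_1,\dots,y_k\in\R^l$ are orthonormal. Since $(m+1)\sigma_{m+1}^2\le m+\frac12$, we have $\sigma_{m+1}\le1-\beta$ with $\beta=1/(4d)$. Let $V_z$ be the span of $e_1,\dots,e_m$, and put $\Pi_zx=(\langle x,e_{m+1}\rangle,\dots,\langle x,e_d\rangle)$.

We now add a corrugation, in the manner of convex integration. Consider
\[
\varphi(y)=\sum_{a=1}^{d-m}4^{-a}\sin y^{(a)},\qquad y=(y^{(1)},\dots,y^{(d-m)})\in\R^{d-m},
\]
which satisfies $|\varphi|\le1$ and $|\nabla\varphi|\le1$. It is constant on no ray, because the first summand that varies along the ray has a larger amplitude than all later summands together. So $\sup_{t>0}|\Delta_t\varphi(y,u)|$ is positive for $u\ne0$. It is also lower semicontinuous in $(y,u)$, periodic in $y$ and positively homogeneous in $u$. Hence it is at least $c_0|u|$ for some $c_0=c_0(d)>0$.

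Given $0<r<\dist(F,\partial Q)$, let $\cW_z$ consist of the mappings
\[
w(x)=\beta\rho\,\varphi(\Pi_zx/\rho)\,y_{m+1},\qquad0<\rho\le r^2 .
\]
The operator $Dg(z)+Dw(x)$ maps $V_z$ into the span of $y_1,\dots,y_m$ with norm at most $1$. It maps $V_z^\perp$ into the orthogonal complement of that span with norm at most $\sigma_{m+1}+\beta\le1$. Therefore its norm is at most $1$. Since $|\Delta_tw(x,v)|\le r$ for $t\ge r$, we also have
\[
\sup_{0<t\le r}|\Delta_tw(x,v)|\ge c_0\beta\dist(v,V_z)-r .
\]

Apply Lemma~\ref{lem:patch} with $W_z=\Omega$ and $\delta=r$, and put $c=2^{-d-1}c_0\beta$. As $g$ ranges over a dense set, we obtain a dense open set $\cG_r$ of mappings $f$ with the following property: for every $x\in F$ there is $V_{x,r}\in G(d,m)$ such that
\[
\osc_r(f,x,v)\ge c\,\dist(v,V_{x,r})-11r\qquad\text{for all unit vectors }v .
\]
A typical $f$ belongs to $\cG_{1/n}$ for all large $n$. For such $f$ and $x\in F$, let $V$ be a cluster point of the sequence $V_{x,1/n}$. Since $\osc_r(f,x,v)\to\diam\mathcal Df(x,v)$ as $r\to0$, inequality~\eqref{eq:derived} follows.
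\end{proof}

\section{Comparison with other norms}\label{sec:norms}

It remains to prove Theorem~\ref{thm:norms}. In this section $P$ is the identity.

\begin{lemma}\label{lem:flex}
Let $F\subseteq\Omega$ be compact, let $O\subseteq\mathcal L(X,Y)$ be an open ball, and suppose that $F$ is $(L,\eps)$-flexible for every $L\in O\cap K^\circ$. Then for a typical $f$ there is no $x\in F\cap\Diff(f)$ with $Df(x)\in O$.
\end{lemma}

\begin{proof}
Let $L_0$ be the centre of $O$, let $0<R<R'$ be smaller than its radius, and let $0<r<\dist(F,\partial Q)$. For $g\in\cS$ put $F'=\{x\in F\colon\norm{Dg(x)-L_0}\le R'\}$. Since $g$ is uniformly differentiable, there is $t\in(0,r]$ such that all $f$ in a neighbourhood of $g$ satisfy
\begin{equation}\label{eq:alt1}
\sup_{\norm v=1}\norm{\Delta_tf(x,v)-L_0v}\ge R
\end{equation}
for all $x\in F\setminus F'$. Apply Lemma~\ref{lem:patch} to $F'$, with $W_z$ and $\cW_z$ supplied by $(Dg(z),\eps)$-flexibility. It gives non-empty open sets, arbitrarily close to $g$, whose members also satisfy
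\begin{equation}\label{eq:alt2}
\sup_{\norm v=1}\osc_r(f,x,v)\ge2^{-d-2}\eps
\end{equation}
for all $x\in F'$. Thus for a typical $f$, every small $r=1/n$ and every $x\in F$, either~\eqref{eq:alt1} holds for some $t\le r$ or~\eqref{eq:alt2} holds. Both alternatives fail for small $r$ if $Df(x)$ exists and $\norm{Df(x)-L_0}<R$. To finish, let $R$ increase to the radius of $O$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
(i) Suppose that $A$ is analytic and is not a typical differentiability set. Then the complement of $\cT(A,K)$ is residual in a non-empty open set, as noted before Corollary~\ref{cor:cover}. Proposition~\ref{prp:cover} gives $A\times K\subseteq\bigcup_i(F_i\times O_i)$. Applying Lemma~\ref{lem:flex} for each $i$, we see that a typical $f$ is nowhere differentiable in $A$.

(ii) One implication is Corollary~\ref{cor:cover} with $\Lambda=K$. The other is Lemma~\ref{lem:flex} with a ball $O\supseteq K$.

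(iii) Let $F$ be flexible with constant $\eps\le1$, and suppose that a curve $\gamma$ has $\omega(\gamma')<\eps$ on a subset of $\gamma^{-1}(F)$ of positive measure. On that subset $\gamma'\ne0$. A Lipschitz curve agrees with a $C^1$ curve outside a set of arbitrarily small measure, so after passing to a subarc we may assume that $\gamma$ is $C^1$ and injective. Then $\tau=\gamma'\circ\gamma^{-1}$ belongs to $\cN(\mu)$ for $\mu=\gamma_\#(dt)$. Choose $z\in F\cap\operatorname{spt}\mu$ with $\omega(\tau(z))<\eps$ which is a $\mu$-density point of $F$ and a $\mu$-Lebesgue point of $\tau$. Multiply $\tau$ by a positive constant so that $\norm{\tau(z)}=1$, and take $\xi\in J(\tau(z))$. Lemma~\ref{lem:rigid} with $\theta=1/2$ and the $((1-\eta)\xi,\eps)$-flexibility of $F$ give $\mu(F\cap B)\le\mu(B)/2$ for all small balls $B$ centred at $z$. This is a contradiction.

Conversely, suppose that the condition on curves holds with $\eps\le1$, and fix $L\in K^\circ$. Let $C$ be the convex hull of the non-empty compact set $\{M\in K\colon\norm{M-L}\ge\eps/2\}$. By (S), every $\tau\in\cN(\mu)$ has $\omega(\tau)\ge\eps$ at $\mu$-almost every point of $F$. At such a point $J(\tau)$ meets $C$, so $p_C(\tau)=p_K(\tau)$. Given $0<\delta\le\eps/16$, Lemma~\ref{lem:HB} therefore provides $h\in\cS$ with $\norm{h-L}_\infty<\delta$ and $\dist(Dh,C)<\delta$ on $F$. Put
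\[
g=\frac h{1+\delta},\qquad F'=\{z\in F\colon\norm{Dg(z)-L}\le\eps/8\}.
\]

For $z\in F'$ choose $M\in C$ with $\norm{M-Dh(z)}<\delta$; then $\norm{M-L}\le\eps/4$. By Carath\'eodory's theorem, $M$ is a convex combination $\sum_{i=0}^dt_iM_i$ of points $M_i\in K$ with $\norm{M_i-L}\ge\eps/2$, and we may assume $t_0\ge1/(d+1)$. Both
\[
M+t_0(M_0-M)\qquad\text{and}\qquad M-t_0(M_0-M)=t_0M+\sum_{i\ge1}t_iM_i
\]
belong to $K$. Hence $\xi_z=t_0(M_0-M)/(1+\delta)$ satisfies
\[
\norm{Dg(z)\pm\xi_z}\le1,\qquad\norm{\xi_z}\ge\frac\eps{8(d+1)} .
\]
For all small $\rho>0$ the function $w=\rho\sin(\xi_z/\rho)$ has $\norm{Dg(z)+Dw}\le1$ everywhere and $[w]_x\ge\norm{\xi_z}/(2\pi)$ for all $x\in F$.

Lemma~\ref{lem:patch}, applied to $F'$ and these functions, gives $f\in\cS$ arbitrarily close to $g$ with
\[
2[f-L]_x\ge\sup_{\norm v=1}\osc_r(f,x,v)\ge c_1\eps\qquad\text{for all }x\in F',
\]
where $c_1=c_1(d)>0$. If $f$ is close enough to $g$, the uniform differentiability of $g$ also gives $[f-L]_x\ge\eps/16$ for all $x\in F\setminus F'$. As $\delta$ is arbitrary, $\norm{f-L}_\infty$ can be made arbitrarily small. The functions $f-L$ thus show that $F$ is $(L,\eps')$-flexible, with $W=\Omega$ and $\eps'=\eps\min(c_1/2,1/16)$ independent of $L$.
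\end{proof}

\end{document}
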